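\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\U{\mathcal U}
\def\M{\mathcal M}
\def\Exc{\mathcal E}
\def\one{\mathbf 1}

\title{Prediction of mixing time series:\\ the exact price of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oracle inequalities for mixing time series usually divide the sample size by a mixing time. We show that, for predicting the next value of the series, the true price of dependence is additive. For classes of predictors of pseudo-dimension $d$ and any sequence $(\beta_r)$ of $\beta$-mixing coefficients, the minimax excess risk with absolute loss is, up to universal constants,
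\[
\sqrt{d/n}+\inf_r\{rd/n+\beta_r\}.
\]
With quadratic loss the first term becomes $(d/n)\log(en/d)$, again the iid rate, and the second is unchanged. The upper bounds hold for general losses. They require no model for the series and no knowledge of the coefficients. We give a version for arbitrary classes in terms of entropy, and we determine the rate of every individual class of binary predictors. Finally, we show that $\beta$-mixing cannot be replaced by strong mixing: there is a class of VC dimension at most $9$ that no method can learn at a uniform rate from geometrically $\alpha$-mixing data, even without noise.
\end{abstract}

\section{Introduction}

A forecaster who trusts no model of a time series can still try to do almost as well as the best member of a class $\F$ of predictors. Two theories give guarantees of this kind.
\begin{itemize}
\item The theory of individual sequences \cite{CL06} bounds a cumulative loss and assumes nothing about the data. It restricts the class severely, and fails already for threshold functions on the line.
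\item Statistical learning covers all classes of finite Vapnik--Chervonenkis (VC) dimension, and many others. It needs the observations to be independent or weakly dependent.
\end{itemize}

Alquier, Li and Wintenberger \cite{ALW} take the second route. Their aim is to recover for time series the remainders known for iid data: $\sqrt{c(\F)/n}$ for Lipschitz losses and $c(\F)/n$ for the quadratic loss, where $c(\F)$ measures complexity. In their bounds, as in \cite{Yu,Meir,KV,MR}, the dependence multiplies the complexity. For a class of dimension $d$ and mixing coefficients $\beta_r$, replacing the series by $n/r$ independent blocks and applying an iid bound gives a remainder of order at least
\begin{equation}\label{old}
\inf_{r\ge1}\big\{\sqrt{rd/n}+\beta_r\big\}.
\end{equation}
Bounds of this shape are obtained for other coefficients in \cite{AD,ACN}. Finer maximal inequalities \cite{DMR,Rio,DM} replace $r$ by sums of mixing coefficients, which still multiply the leading term. For the quadratic loss, \cite{ZT} removes the mixing time from the leading term in well-specified models, under a moment equivalence condition. In the misspecified convex case \cite{ZTPM}, the leading term contains a long-run variance. Some such factor is unavoidable when the estimator is evaluated on an independent copy of the series; see \cite{Nag} and Theorem~\ref{lower}(iii) below.

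A forecast, however, is compared with the next value of the series that was observed. This is the criterion of \cite{IW,HJW}. Hanneke and Yang \cite{HY} study it, in cumulative form, for VC-subgraph classes under $\beta$-mixing, and leave the optimal rate open. We determine this rate for stationary series. Put $\beta_0=1$ and
\[
\psi(x)=\inf_{r\in\{0,1,2,\dots\}}\{rx+\beta_r\}.
\]
The results are the following.
\begin{enumerate}
\item For classes of pseudo-dimension $d$, the minimax remainder is, up to universal constants and for every sequence of coefficients,
\begin{equation}\label{new}
\text{iid minimax rate}\ +\ \psi(d/n).
\end{equation}
This holds for both slow and fast rates. For example, if the dependence has range $\tau$, accuracy $\varepsilon$ in absolute loss takes $d/\varepsilon^2+\tau d/\varepsilon$ observations. The bound \eqref{old} asks for $\tau d/\varepsilon^2$.
\item For an arbitrary class with entropy $H(\gamma)$, dependence adds at most a multiple of $\int_0^1\psi(H(\gamma)/n)\,d\gamma$ to the usual iid entropy bounds.
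\item Each class of binary predictors falls into one of three cases. With finite Littlestone dimension, dependence is free. With infinite Littlestone dimension and finite VC dimension, it costs exactly the order $\psi(1/n)$. With infinite VC dimension, learning is impossible.
\item Under strong mixing, even at a geometric rate, finite VC dimension no longer implies learnability. This holds in our criterion and in that of \cite{ALW}.
\end{enumerate}
The bounds are in expectation, and we make no claim of computational efficiency. The bounds for arbitrary classes are shown to be optimal only up to logarithms, in the sense explained in Section~\ref{sec-lower}.

The upper bounds come from giving each of the two theories one task. Mixing is used only to build finite dictionaries that approximate the best predictor. That problem is noiseless, which is why it costs $rd/n$ rather than $\sqrt{rd/n}$. The noise is then handled by an algorithm for individual sequences, which is insensitive to dependence.

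Several ingredients are known. Covers built from regressors appear for iid data in \cite{LM,HKLM}, and they lead to a similar additive bound for stable learning in \cite{DF}. Our covers use the one-inclusion rule of \cite{HLW}. Online chaining comes from \cite{CL99,GG}, and the multiplicative update from \cite{CMS}. Averaging over starting dates is used in \cite{HJW,SV}. The role of the Littlestone dimension for general processes is shown in \cite{DT}, while \cite{VSGR} obtains VC-type regret for processes that can be simulated.

Section~\ref{sec-not} fixes the notation, Section~\ref{sec-proc} defines the forecaster and Section~\ref{sec-ass} lists the assumptions. Slow and fast rates are stated in Sections~\ref{sec-slow} and~\ref{sec-fast}, and lower bounds in Section~\ref{sec-lower}. Appendices~\ref{appA} and~\ref{appB} contain the proofs.

\section{Notations}\label{sec-not}

Let $Z_t=(U_t,Y_t)$, $t\in\mathbb Z$, be a stationary series in $\U\times[0,1]$, where $\U$ is a Polish space. The regressor $U_t$ is known before $Y_t$, and may contain past values of the series. Let $\F$ be a countable class of at least two measurable functions $\U\to[0,1]$. Countability only serves to ensure measurability. The letters $c,C$ denote positive universal constants.

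\begin{dfn}
For a loss $\ell:[0,1]^2\to[0,\infty)$, bounded and measurable, the risk of a predictor $f$ is $R(f)=\E\,\ell(f(U_0),Y_0)$. A forecast $\hat Y_n\in[0,1]$ is a function of $Z_1,\dots,Z_{n-1}$ and $U_n$. Its excess risk is
\[
\Exc(\hat Y_n)=\E\,\ell(\hat Y_n,Y_n)-\inf_{f\in\F}R(f).
\]
\end{dfn}

In contrast, \cite{ALW} bounds $R(\hat f)-\inf_\F R$ for an estimator $\hat f$. We call this the batch criterion.

\begin{dfn}
The pseudo-dimension of $\F$ is the VC dimension of the maps $(u,v)\mapsto\one\{f(u)>v\}$, $f\in\F$, on $\U\times[0,1]$. A $\gamma$-net on a finite set of points is a subset of $\F$ such that each $f\in\F$ is within $\gamma$ of one of its elements at all these points. The entropy $H(\gamma)$ is the supremum, over sets of at most $n$ points, of the logarithm of the smallest size of a $\gamma$-net.
\end{dfn}

\begin{exm}\label{tar}
Let $U_t=(Y_{t-1},\dots,Y_{t-k})$. A threshold autoregressive predictor applies one affine function of $U_t$ if $Y_{t-1}\le\theta$ and another otherwise, and truncates the result to $[0,1]$. These predictors have pseudo-dimension $O(k)$. They include the threshold functions, so no sublinear regret bound holds on arbitrary sequences of regressors and responses.
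\end{exm}

\section{The forecaster}\label{sec-proc}

\subsection{The procedure}

Suppose that $\ell(\cdot,y)$ is convex and $K$-Lipschitz. Write $[s]$ for the projection of $s\in\mathbb R$ on $[0,1]$, and extend the loss by $\ell(s,y)=\ell([s],y)+K|s-[s]|$. The extension is convex and $K$-Lipschitz on $\mathbb R$.

\medskip\noindent{\bf Step 1: dictionaries.} From $U_1,\dots,U_{\lfloor n/4\rfloor}$ and independent auxiliary randomness, build finite lists $\D_0,\dots,\D_J$ of real functions on $\U$, and a prior $\pi$ on $\D_0$. For $j\ge1$, the elements of $\D_j$ must be bounded in absolute value by $1/(2\eta_j)$, where $\eta_j>0$ is a fixed learning rate. The lists used for each theorem are given in Appendix~\ref{appB}.

\medskip\noindent{\bf Step 2: online aggregation.} In this step, all dates range over $\mathcal T=\{t:n/2<t\le n\}$. For each $e\in\D_0$ define recursively
\[
w^e_t(\Delta)=\prod_{s<t}\big(1-\eta_j\xi^e_s\Delta(U_s)\big)\quad(\Delta\in\D_j,\ j\ge1),
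\qquad
q^e_{j,t}=\frac{\sum_{\Delta\in\D_j}w^e_t(\Delta)\Delta(U_t)}{\sum_{\Delta\in\D_j}w^e_t(\Delta)},
\]
and $p^e_t=e(U_t)+\sum_{j=1}^Jq^e_{j,t}$. Here $K\xi^e_t$ is the right derivative of $\ell(\cdot,Y_t)$ at $p^e_t$, so $|\xi_t^e|\le1$. Combine these predictions with Gibbs weights at inverse temperature $\lambda$:
\[
p_t=\sum_{e\in\D_0}\rho_t(e)[p_t^e],\qquad
\rho_t(e)\propto\pi(e)\exp\Big(-\lambda\sum_{s<t}\ell([p^e_s],Y_s)\Big).
\]

\noindent{\bf Step 3: averaging over starting dates.} Let $\Phi_t(Z_1,\dots,Z_{t-1},U_t)$ be the mean of $p_t$ over the auxiliary randomness. The forecast is
\begin{equation}\label{avg}
\hat Y_n=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\Phi_t(Z_{n-t+1},\dots,Z_{n-1},U_n).
\end{equation}

\subsection{Overview of the results}

Every upper bound below is a sum of two parts. The first comes from Step 2 and contains no mixing coefficient. The second is the approximation error of Step 1, and involves the mixing of the regressors only. The lists and the tuning parameters depend on the class, the loss and $n$, but never on the law of the series.

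\section{Main assumptions}\label{sec-ass}

The three assumptions concern objects chosen by the statistician.

\medskip\noindent{\bf Assumption LipLoss$(K)$}: for every $y$, the function $\ell(\cdot,y)$ is convex and $K$-Lipschitz on $[0,1]$.

\medskip\noindent{\bf Assumption ExpConc$(\lambda)$}: for every $y$, the function $e^{-\lambda\ell(\cdot,y)}$ is concave on $[0,1]$.

\medskip\noindent{\bf Assumption Dim$(d)$}: the class has pseudo-dimension at most $d$, where $1\le d\le n$.

\begin{exm}
The absolute loss and the quantile losses satisfy {\bf LipLoss$(1)$}. The quadratic loss satisfies {\bf LipLoss$(2)$} and {\bf ExpConc$(1/2)$}.
\end{exm}

The series is only assumed to be stationary. Its dependence enters through the following quantities.

\begin{dfn}
For $r\ge1$, let $\beta_r$ be the total variation distance, with values in $[0,1]$, between the joint law of $(U_t)_{t\le0}$ and $(U_t)_{t\ge r}$ and the product of their laws. Put $\beta_0=1$ and $\psi(x)=\inf_{r\ge0}\{rx+\beta_r\}$, with $\psi(\infty)=1$.
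\end{dfn}

The function $\psi$ is concave and nondecreasing, and $\min(x,1)\le\psi(x)\le1$.

\begin{exm}\label{psiex}
Let $0<x\le1$ and $\tau\ge1$.
\begin{itemize}
\item If $\beta_\tau=0$, then $\psi(x)\le\tau x$.
\item If $\beta_r\le e^{-r/\tau}$, then $\psi(x)\le3\tau x\log(e+1/(\tau x))$.
\item If $\beta_r\le r^{-a}$, then $\psi(x)\le3x^{a/(1+a)}$.
\end{itemize}
In Example~\ref{tar}, $\psi(x)$ exceeds the corresponding function for $(Y_t)$ by at most $(k-1)x$.
\end{exm}

\section{Slow rates oracle inequalities}\label{sec-slow}

\subsection{Classes of finite dimension}

\begin{thm}\label{slowVC}
Assume {\bf LipLoss$(K)$} and {\bf Dim$(d)$}. There is a forecast such that, for every stationary series,
\[
\Exc(\hat Y_n)\le103\,K\sqrt{\frac dn}+40\,K\,\psi\Big(\frac dn\Big).
\]
\end{thm}

If $r\beta_r\to0$, the second term is $o(n^{-1/2})$. The leading term is then independent of the mixing coefficients, even when they are not summable.

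\subsection{General classes of predictors}

Define
\[
I(\delta)=\int_0^\delta\min\Big(1,\sqrt{\frac{H(\gamma)}n}\Big)\,d\gamma,
\qquad
\Psi=\int_0^1\psi\Big(\frac{H(\gamma)}n\Big)\,d\gamma .
\]
The quantity $I(1)$ is the entropy integral familiar from the iid theory.

\begin{thm}\label{slowGen}
Assume {\bf LipLoss$(K)$}. For any class $\F$ there is a forecast such that, for every stationary series,
\[
\Exc(\hat Y_n)\le CK\,\big(I(1)+\Psi\big).
\]
\end{thm}

If $\beta_r=O(1/r)$, then $\Psi=O(I(1))$. The iid bound then holds for all classes, with a constant that does not depend on the class.

\section{Fast rates oracle inequalities}\label{sec-fast}

\subsection{Discussion on the assumptions}

The fast rates of \cite{ALW} require uniform mixing and a margin condition, and carry a factor $4$ in front of the approximation error. Here we only add {\bf ExpConc$(\lambda)$}. The class need not be convex or contain the regression function, and the best risk appears with constant $1$.

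\subsection{General results}

We state the finite-dimensional result in the model-selection setting.

\begin{thm}\label{fastVC}
Assume {\bf LipLoss$(K)$} and {\bf ExpConc$(\lambda)$}. For $1\le k\le M$, let $\F_k$ satisfy {\bf Dim$(d_k)$}, and let $\pi_1,\dots,\pi_M>0$ sum to $1$. There is a forecast such that, for every stationary series,
\[
\E\,\ell(\hat Y_n,Y_n)\le\min_{k}\Big\{\inf_{\F_k}R+\frac{4d_k\log(en/d_k)+2\log(1/\pi_k)}{\lambda n}+40\,K\,\psi\Big(\frac{d_k}n\Big)\Big\}.
\]
\end{thm}

\begin{thm}\label{fastGen}
Assume {\bf LipLoss$(K)$} and {\bf ExpConc$(\lambda)$}. For any class $\F$ and any integer $s\ge0$ there is a forecast such that, for every stationary series,
\[
\Exc(\hat Y_n)\le\frac2{\lambda n}\sum_{j=1}^sH(2^{-j})+CK\,I(2^{-s})+CK\,\Psi .
\]
\end{thm}

\subsection{Corollary: nonparametric classes}

\begin{cor}\label{poly}
Suppose that $H(\gamma)\le L\gamma^{-p}\log(en)$. Up to powers of $\log(en)$, and to constants depending on $L,p,K,\lambda$ and $a$, the following excess risks are attained.
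\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
 & $\beta_r\le e^{-r/\tau}$ & $\beta_r\le r^{-a}$\\\hline
{\bf LipLoss} & $n^{-\min(1/2,1/p)}+(\tau/n)^{\min(1,1/p)}$ & $n^{-\min(1/2,1/p)}+n^{-a/(1+a)}$\\
also {\bf ExpConc}, $p<2$ & $n^{-2/(2+p)}+(\tau/n)^{\min(1,1/p)}$ & $n^{-2/(2+p)}+n^{-a/(1+a)}$
\end{tabular}
\end{center}
\end{cor}

\begin{proof}
Use Example~\ref{psiex} in Theorems~\ref{slowGen} and~\ref{fastGen}, with $2^{s}$ of order $n^{1/(2+p)}$. For $x\le1$ and $\theta>0$, the integral $\int_0^1\min(1,(x\gamma^{-p})^\theta)\,d\gamma$ is $O(x^{\min(\theta,1/p)}\log(e/x))$.
\end{proof}

Thus, for every $p<2$, the mixing time affects only a term of lower order in $n$. The leading terms are the iid rates, see \cite{RST}.

\section{Lower bounds}\label{sec-lower}

\subsection{The minimax rates}

A profile is a nonincreasing sequence $b=(b_r)_{r\ge0}$ in $[0,1]$ with $b_0=1$. Put $\psi_b(x)=\inf_r\{rx+b_r\}$ and
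\[
\M_n(\F,b)=\inf_{\hat Y_n}\ \sup\ \Exc(\hat Y_n).
\]
The supremum is over stationary series such that the $\beta$-mixing coefficients of the whole process $(Z_t)$ are bounded by $b$. The forecaster may know $b$.

Let $\mathcal H_d$ be the class of $d$ separate thresholds. Its domain is $\{1,\dots,d\}\times\mathbb Q$ together with an extra point $u_0$. Its members are given by $f(i,x)=\one\{x\le\theta_i\}$ and $f(u_0)=0$, for $\theta\in\mathbb Q^d$. It has pseudo-dimension $d$.

\begin{thm}\label{lower}
Let $1\le d\le n$, let $0<\gamma\le1$, and let $b$ be any profile.
\begin{enumerate}
\item[(i)] For the absolute loss, $\M_n(\gamma\mathcal H_d,b)\ge c\gamma\big(\sqrt{d/n}+\psi_b(d/n)\big)$.
\item[(ii)] For the quadratic loss, some class $\F$ satisfying {\bf Dim$(d)$} has
\[
\M_n(\F,b)\ge c\big((d/n)\log(en/d)+\psi_b(d/n)\big).
\]
\item[(iii)] Consider the absolute loss and an integer $\tau\ge1$ with $\tau d\le n$. For every estimator $\hat f$ based on $Z_1,\dots,Z_n$, with values in the class or not, there is a stationary series whose mixing coefficients vanish from lag $\tau$ on, and for which
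\[
\E R(\hat f)-\inf_{\mathcal H_d}R\ge c\sqrt{\tau d/n}.
\]
\end{enumerate}
\end{thm}

Together with Theorems~\ref{slowVC} and~\ref{fastVC}, this proves \eqref{new}.

\begin{cor}\label{exact}
For all $1\le d\le n$ and all profiles $b$, up to universal constants,
\[
\sup_{\F:\ \mathbf{Dim}(d)}\M_n(\F,b)\asymp
\begin{cases}
\sqrt{d/n}+\psi_b(d/n)&\text{for the absolute loss,}\\
(d/n)\log(en/d)+\psi_b(d/n)&\text{for the quadratic loss.}
\end{cases}
\]
\end{cor}

Part (iii) shows that Theorem~\ref{slowVC} cannot be deduced from any bound in the batch criterion. A forecast that ignores the last $\tau$ responses and regressors before date $n$ is evaluated on an independent point, so it must pay the multiplicative price.

The entropy of $\gamma\mathcal H_d$ is at most $d\log(n+1)$ below scale $\gamma$, and zero above. So (i) shows that the contribution of each scale in Theorem~\ref{slowGen} is necessary up to a logarithm. Taking $\gamma=1$, or $\gamma=d^{-1/p}$, shows that the first row of Corollary~\ref{poly} is optimal up to logarithms. In the second row, the term $n^{-a/(1+a)}$ is necessary by Lemma~\ref{forest} below. We do not know whether the term $(\tau/n)^{1/p}$ in that row is necessary for $1<p<2$.

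\subsection{The rate of each class of binary predictors}

In this subsection $\U$ is countable, the predictors and responses take values in $\{0,1\}$, and the loss is the absolute loss. The Littlestone dimension of $\F$ is the supremum of the depths of complete binary trees, with nodes labelled by points of $\U$, such that the answers along each branch are given by some $f\in\F$. It is at least the VC dimension.

\begin{thm}\label{tri}
The following hold for all $n$ and all profiles $b$, with constants depending only on $\F$.
\begin{enumerate}
\item[(i)] If the Littlestone dimension is finite, then $\M_n(\F,b)\asymp n^{-1/2}$.
\item[(ii)] If it is infinite and the VC dimension is finite, then $\M_n(\F,b)\asymp n^{-1/2}+\psi_b(1/n)$.
\item[(iii)] If the VC dimension is infinite, then $\M_n(\F,b)\asymp1$.
\end{enumerate}
\end{thm}

Cases (i) and (iii) follow quickly from known results. The new case is (ii). There the iid rate $n^{-1/2}$ is attainable if and only if $b_r=O(1/r)$.

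\subsection{Strong mixing is not enough}

The strong mixing coefficient $\alpha_r$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\sigma(Z_t,t\le0)$ and $B\in\sigma(Z_t,t\ge r)$. Learning rates under geometric strong mixing are known for classes with finite covers in the uniform norm \cite{MM,SC}. Moreover, countable VC classes obey the uniform law of large numbers along every stationary ergodic process \cite{AN}. One might therefore expect a uniform rate for VC classes under strong mixing. There is none.

\begin{thm}\label{alpha}
There is a class $\F$ of binary functions on a countable set, of VC dimension at most $9$, with the following property. For every $\varrho\in(0,1)$, every $n$ and every forecast, there are $f\in\F$ and a stationary finite-state Markov chain $(Z_t)$ such that
\[
\alpha_r\le\varrho^r\ \text{ for all }r\ge1,\qquad Y_t=f(U_t)\ \text{ for all }t,\qquad \E|\hat Y_n-Y_n|\ge1/3 .
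\]
Likewise, for every estimator $\hat f$ based on $Z_1,\dots,Z_n$, there is such a chain with $\E R(\hat f)\ge1/3$ for the absolute loss.
\end{thm}

\appendix

\section{A general oracle inequality}\label{appA}

Theorems~\ref{slowVC}--\ref{fastGen} all follow from the next result, which uses stationarity only.

\begin{thm}\label{general}
Assume {\bf LipLoss$(K)$}, and also {\bf ExpConc$(\lambda)$} unless $\D_0$ has one element. Let $f\in\F$, and let $\Delta_j$ be a random element of $\D_j$ for $0\le j\le J$. Suppose that $\log(1/\pi(\Delta_0))\le h_0$ and $\log|\D_j|\le h_j$ for $j\ge1$, where the $h_j$ are constants. Then
\[
\E\,\ell(\hat Y_n,Y_n)-R(f)\le\frac{2h_0}{\lambda n}
+K\max_{t\in\mathcal T}\bigg\{\sum_{j=1}^J\Big(\frac{2h_j}{n\eta_j}+\eta_j\E\Delta_j(U_t)^2\Big)+\E\Big|\sum_{j=0}^J\Delta_j(U_t)-f(U_t)\Big|\bigg\}.
\]
If $\D_j$ always has one element, the terms containing $h_j$ or $\eta_j$ can be omitted.
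\end{thm}

\begin{proof}
Take $e=\Delta_0$, and let all sums in $t$ run over $\mathcal T$. By exp-concavity,
\[
\exp\big(-\lambda\ell(p_t,Y_t)\big)\ge\sum_{e'\in\D_0}\rho_t(e')\exp\big(-\lambda\ell([p^{e'}_t],Y_t)\big).
\]
The product of the right-hand sides telescopes. Keeping only the term $e'=e$ gives
\begin{equation}\label{a1}
\sum_t\ell(p_t,Y_t)\le\sum_t\ell([p^e_t],Y_t)+\frac{h_0}\lambda\le\sum_t\ell(p^e_t,Y_t)+\frac{h_0}\lambda .
\end{equation}

At date $t$, the total weight of $\D_j$ is multiplied by $1-\eta_j\xi^e_tq^e_{j,t}\le\exp(-\eta_j\xi^e_tq^e_{j,t})$. It starts at $|\D_j|$ and ends above the weight of $\Delta_j$. Since $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, we obtain
\begin{equation}\label{a2}
\sum_t\xi^e_t\big(q^e_{j,t}-\Delta_j(U_t)\big)\le\frac{h_j}{\eta_j}+\eta_j\sum_t\Delta_j(U_t)^2 .
\end{equation}
The left side is zero if $\D_j$ has one element. Put $g=\sum_{j=0}^J\Delta_j$. Convexity and the Lipschitz property give
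\begin{equation}\label{a3}
\ell(p^e_t,Y_t)\le\ell(f(U_t),Y_t)+K|g(U_t)-f(U_t)|+K\sum_{j=1}^J\xi^e_t\big(q^e_{j,t}-\Delta_j(U_t)\big).
\end{equation}
Finally, Jensen's inequality and stationarity applied to \eqref{avg} yield
\begin{equation}\label{a4}
\E\,\ell(\hat Y_n,Y_n)\le\frac1{|\mathcal T|}\sum_t\E\,\ell(p_t,Y_t).
\end{equation}
Combine \eqref{a1}--\eqref{a4} and use $|\mathcal T|\ge n/2$.
\end{proof}

\section{Proofs}\label{appB}

\subsection{Preliminaries}

We use Sauer's lemma: a class of VC dimension at most $d$ has at most $(em/d)^d$ traces on $m\ge d$ points. We also use the two following results.

\begin{lemma}[Haussler, Littlestone and Warmuth \cite{HLW}]\label{oig}
Let $V\subset\{0,1\}^m$ have VC dimension at most $d$. There are maps $\varphi^V_i:\{0,1\}^{m-1}\to\{0,1\}$, $1\le i\le m$, such that every $v\in V$ satisfies $\varphi_i^V(v_{-i})\ne v_i$ for at most $d$ indices $i$. Here $v_{-i}$ is $v$ without its $i$-th coordinate.
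\end{lemma}

\begin{lemma}[Berbee's coupling; see {\cite[Chapter 5]{Rio}}]\label{berbee}
For $r,m\ge1$, on an enlarged probability space, there are iid variables $U_1^*,\dots,U_m^*$ distributed as $U_0$ such that $\P(U^*_i\ne U_{ir})\le\beta_r$ for each $i$.
\end{lemma}

\subsection{Proof of Theorems \ref{slowVC} and \ref{fastVC}}

Replacing $m$ spaced observations by independent ones would cost $m\beta_r$. The next lemma pays only $4\beta_r$, because leaving one point out cuts the sample into just three pieces.

\begin{lemma}\label{cover}
Assume {\bf Dim$(d)$}, and let $m\ge d$ and $r\ge1$ satisfy $mr\le n/4$. From $U_r,U_{2r},\dots,U_{mr}$ and auxiliary randomness, one can build a list of at most $(em/d)^d$ functions $\U\to[0,1]$ with the following property. For each $f\in\F$, some random element $g$ of the list satisfies
\[
\E|g(U_t)-f(U_t)|\le d/m+4\beta_r\qquad\text{for all }t\in\mathcal T .
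\]
\end{lemma}

\begin{proof}
Write $\chi_f(u,v)=\one\{f(u)>v\}$. For $w\in(\U\times[0,1])^m$, let $V(w)\subset\{0,1\}^m$ be the set of traces of the maps $\chi_f$ on $w$. Fix once and for all the rules of Lemma~\ref{oig} for each such set.

Draw $v_1,\dots,v_m$ uniformly in $[0,1]$ and $\iota$ uniformly in $\{1,\dots,m\}$, all independently. Let $W=((U_{ir},v_i))_{i\le m}$, and let $W[u,v]$ be $W$ with its $\iota$-th entry replaced by $(u,v)$. For each trace $y$ of the class on the $m-1$ other entries, put in the list the function
\[
g_y(u)=\int_0^1\varphi_\iota^{V(W[u,v])}(y)\,dv .
\]
Sauer's lemma bounds the size of the list. Given $f$, let $g=g_y$, where $y$ is the trace of $\chi_f$.

For fixed $u_1,\dots,u_m$, let $e_i(u_1,\dots,u_m)$ be the probability, over the $v$'s, that the $i$-th rule errs on the trace of $\chi_f$ on $((u_k,v_k))_{k\le m}$. Then $0\le e_i\le1$ and $\sum_ie_i\le d$ everywhere. Since $f(u)=\int_0^1\chi_f(u,v)\,dv$,
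\[
\E|g(U_t)-f(U_t)|\le\frac1m\sum_{i=1}^m\E\,e_i(U^{<i},U_t,U^{>i}),
\]
where $U^{<i}=(U_{kr})_{1\le k<i}$ and $U^{>i}=(U_{kr})_{i<k\le m}$.

The vectors $U^{<i}$, $U^{>i}$ and $U_t$ occupy successive time intervals at distance at least $r$. Applying the definition of $\beta_r$ twice, their joint law is within $2\beta_r$ of the product of their laws. The same is true of $U^{<i}$, $U_{ir}$ and $U^{>i}$. As $U_t$ and $U_{ir}$ have the same law,
\[
\E\,e_i(U^{<i},U_t,U^{>i})\le\E\,e_i(U_r,\dots,U_{mr})+4\beta_r .
\]
Averaging over $i$ ends the proof.
\end{proof}

Let $J$ be the largest $j\ge1$ with $2^jd\le n/4$, or $J=0$ if there is none. Put $\G_0=\{0\}$. For $1\le j\le J$, let $\G_j$ be the list of Lemma~\ref{cover} with $m=2^jd$ and $r=r_j:=\lfloor n/(2^{j+2}d)\rfloor$. Thus $|\G_j|\le(e2^j)^d$.

\begin{lemma}\label{level}
There is $j^*\in\{0,\dots,J\}$ with $2^{-j^*}\le8\psi(d/n)$ and the following property. For each $f\in\F$ and $j\le j^*$, some $g_j\in\G_j$ satisfies $\E|g_j(U_t)-f(U_t)|\le5\cdot2^{-j}$ for all $t\in\mathcal T$.
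\end{lemma}

\begin{proof}
Let $j^*$ be the largest $j\in\{1,\dots,J\}$ with $\beta_{r_j}\le2^{-j}$, or $0$ if there is none. Since $\beta_{r_j}$ is nondecreasing in $j$, this inequality holds for all $1\le j\le j^*$. Lemma~\ref{cover} then gives the approximation, and the case $j=0$ is trivial.

If $j^*=J$, then $2^{-J}<8d/n\le8\psi(d/n)$. Otherwise let $j=j^*+1$. For $r\le r_j$ we have $\beta_r>2^{-j}$, and for $r>r_j$ we have $rd/n>2^{-j-2}$. Hence $\psi(d/n)\ge2^{-j^*-3}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{slowVC}.} Take $\D_0=\{0\}$ and, for $1\le j\le J$,
\[
\D_j=\{g-g':g\in\G_j,\ g'\in\G_{j-1}\}\cup\{0\},\qquad\eta_j=\sqrt{2^jd/n}\le1/2 .
\]
We may take $h_j=4dj$. Given $f$, choose $\Delta_j=g_j-g_{j-1}$ for $1\le j\le j^*$, and $\Delta_j=0$ otherwise. Then $\sum_j\Delta_j=g_{j^*}$ and $\E\Delta_j(U_t)^2\le\E|\Delta_j(U_t)|\le15\cdot2^{-j}$. Theorem~\ref{general} gives
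\[
\E\,\ell(\hat Y_n,Y_n)-R(f)\le K\sqrt{\frac dn}\sum_{j\ge1}(8j+15)2^{-j/2}+5K2^{-j^*}.
\]
The series is less than $103$, and the last term is at most $40K\psi(d/n)$.\hfill$\square$

\medskip\noindent{\it Proof of Theorem~\ref{fastVC}.} For the class $\F_k$, the union of the lists $\G_j$ has at most $(n/d_k)(en/d_k)^{d_k}\le(en/d_k)^{2d_k}$ elements. Spread the mass $\pi_k$ uniformly on it. Let $\D_0$ be the concatenation of these unions over $k$, and use no other dictionary. For $f\in\F_k$, apply Theorem~\ref{general} with $\Delta_0=g_{j^*}$ and $h_0=2d_k\log(en/d_k)+\log(1/\pi_k)$.\hfill$\square$

\subsection{Proof of Theorems \ref{slowGen} and \ref{fastGen}}

\begin{lemma}\label{net}
Let $f\in\F$. Let $g\in\F$ be chosen from $U_1,\dots,U_{\lfloor n/4\rfloor}$, with $|g-f|\le\gamma$ at these points. Then, for $t\in\mathcal T$,
\[
\P\big(|g(U_t)-f(U_t)|>3\gamma\big)\le16\,\psi\big(H(\gamma)/n\big).
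\]
\end{lemma}

\begin{proof}
Write $H=H(\gamma)$, which we may assume finite. If $H=0$, then $|g-f|\le2\gamma$ everywhere. So suppose $H\ge\log2$. We prove the bound $4\beta_r+16rH/n$ for every $r$. It is trivial if $r=0$ or $r>n/4$. Otherwise let $m=\lfloor n/(4r)\rfloor\ge n/(8r)$. Take $(U^*_i)$ from Lemma~\ref{berbee}, and an independent copy $(U'_i)$ of this sample.

Let $P$ be the law of $U_0$. For $h\in\F$ put $A_h=\{|h-f|>3\gamma\}$ and $B_h=\{|h-f|>\gamma\}$. By Jensen's inequality,
\begin{equation}\label{sym}
\E\sup_h\Big(mP(A_h)-3\sum_i\one_{B_h}(U_i^*)\Big)\le\E\sup_h\sum_i\big(\one_{A_h}(U'_i)-3\one_{B_h}(U^*_i)\big).
\end{equation}
Swap each pair $(U_i^*,U'_i)$ according to an independent random sign $\epsilon_i$, which does not change the right side. Condition on the pairs before swapping, and fix a $\gamma$-net of size at most $e^H$ on these $2m\le n$ points.

If $\tilde h$ approximates $h$ in this net, the function $\chi=\one\{|\tilde h-f|>2\gamma\}$ satisfies $\one_{A_h}\le\chi\le\one_{B_h}$ at these points. For $y,y'\in\{0,1\}$ we have $y'-3y\le2(y'-y)-|y'-y|$. The supremum is therefore bounded by the maximum of $\sum_i(2\epsilon_ix_i-|x_i|)$ over at most $e^H$ fixed vectors $x\in\{-1,0,1\}^m$. Since $\E\exp(\epsilon_ix_i-|x_i|/2)\le1$, this maximum has mean at most $2H$.

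Now take $h=g$ on the left of \eqref{sym}. As $\one_{B_g}(U_i^*)\le\one\{U_i^*\ne U_{ir}\}$, we get $\E P(A_g)\le3\beta_r+2H/m$. Finally $t-\lfloor n/4\rfloor\ge r$, so $\P(U_t\in A_g)\le\E P(A_g)+\beta_r$.
\end{proof}

\noindent{\it Proof of Theorems~\ref{slowGen} and~\ref{fastGen}.} Put $\gamma_j=2^{-j}$, $H_j=H(\gamma_j)$ and $\Psi_0=\int_0^1\min(1,H(\gamma)/n)\,d\gamma$. Then $0<\Psi_0\le\Psi$. Let $J\ge0$ be minimal with $\gamma_{J+1}\le\Psi_0$. For $1\le j\le J$ we have $\gamma_j>\Psi_0\ge\gamma_j\min(1,H_j/n)$, so $H_j<n$.

Let $\mathcal N_0=\{0\}$, and for $1\le j\le J$ let $\mathcal N_j$ be a smallest $\gamma_j$-net on $U_1,\dots,U_{\lfloor n/4\rfloor}$. Let $T_j$ denote truncation to $[-9\gamma_j,9\gamma_j]$. Given $f$, let $g_j\in\mathcal N_j$ approximate $f$ in the net, with $g_0=0$, and put $\Delta_j=T_j(g_j-g_{j-1})$.

Let $A_j=\{|g_j-f|>3\gamma_j\}$, so that $A_0$ is empty. Define $\bar g_j$ to be $f$ on $A_j$ and $g_j$ elsewhere. Then $|\bar g_j-\bar g_{j-1}|\le9\gamma_j$ everywhere, and $\bar g_j-\bar g_{j-1}=\Delta_j$ outside $A_j\cup A_{j-1}$. Hence
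\[
\Big|\sum_{j=1}^J\Delta_j-f\Big|\le3\gamma_J+\sum_{j=1}^J18\gamma_j(\one_{A_j}+\one_{A_{j-1}})\le3\gamma_J+27\sum_{j=1}^J\gamma_j\one_{A_j}.
\]
By Lemma~\ref{net} and the monotonicity of $H$, the expectation of this quantity at $U_t$ is at most $C\Psi$.

Let $s'=\min(s,J)$, with $s=0$ for Theorem~\ref{slowGen}. Let $\D_0$ consist of all sums $\sum_{j=1}^{s'}T_j(g'_j-g'_{j-1})$ with $g'_j\in\mathcal N_j$, under the uniform prior. We may take $h_0=\sum_{j=1}^{s'}H_j$. For $s'<j\le J$, use the dictionary
\[
\D_j=\{T_j(g-g'):g\in\mathcal N_j,\ g'\in\mathcal N_{j-1}\},\qquad h_j=2H_j,\qquad\eta_j=\frac{\sqrt{H_j/n}}{18\gamma_j}.
\]
If $H_j=0$, this list has one element and needs no learning rate. Otherwise its contribution in Theorem~\ref{general} is at most $77K\gamma_j\sqrt{H_j/n}$. These contributions sum to at most $CK\,I(2^{-s})$. Apply Theorem~\ref{general} with the element $\sum_{j=1}^{s'}\Delta_j$ of $\D_0$ and the elements $\Delta_j$, $j>s'$.\hfill$\square$

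\subsection{Proof of Theorems \ref{lower} and \ref{tri}}

Say that $\F$ contains a \emph{$\gamma$-forest} of $d$ trees of depth $r$ if there are points $u_{i,w}$, indexed by $i\le d$ and binary words $w$ of length less than $r$, with the following property. For all $\sigma_1,\dots,\sigma_d\in\{0,1\}^r$, some $f_\sigma\in\F$ satisfies
\[
f_\sigma(u_{i,\sigma_{i,1}\cdots\sigma_{i,k-1}})=\gamma\sigma_{i,k}\qquad(i\le d,\ k\le r).
\]
By bisection, $\gamma\mathcal H_d$ contains such forests of every depth.

Call a law on $\U\times[0,1]$ \emph{neutral} if, under it, every $f\in\F$ minimizes the risk among all functions $\U\to[0,1]$. For the absolute loss, a constant regressor with a fair $\{0,1\}$-valued response is neutral for any class. For $\mathcal H_d$ and the quadratic loss, the point mass at $(u_0,0)$ is neutral.

Both lemmas below use the following series. Fix $r\ge1$, $q\in(0,1)$ and a law on sequences of $r$ observations, which we call scripts. Independently at each date $s$, with probability $q$, an episode starts. It carries an independent script and covers the dates $s,\dots,s+r-1$. If exactly one episode covers $t$, then $Z_t$ is the corresponding entry of its script. Otherwise $Z_t$ is a fresh draw from the neutral law.

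This series is stationary. Its mixing coefficients satisfy
\begin{equation}\label{epi}
\beta^Z_j\le2q\max(r-j,0)\qquad(j\ge1).
\end{equation}
To see this, resample all the randomness attached to dates $s\le0$. This produces a copy of $(Z_t)_{t\ge j}$ that is independent of $(Z_t)_{t\le0}$. The copy equals the original unless, in one of the two versions, an episode starting at some $s\le0$ covers date $j$.

\begin{lemma}\label{forest}
Suppose that $\F$ has a neutral law and contains a $\gamma$-forest of $d\le n$ trees of depth $n$. Then $\M_n(\F,b)\ge\gamma\psi_b(d/n)/64$ for the absolute loss, and $\M_n(\F,b)\ge\gamma^2\psi_b(d/n)/128$ for the quadratic loss.
\end{lemma}

\begin{proof}
Let $x=d/n$, and let $r\ge1$ be minimal with $b_r\le rx$. Then $r\le\lceil1/x\rceil\le n$ and $\psi_b(x)\le2rx$. Take $q=x/8$, so that $qr\le1/4$. If $r\ge2$, then $2q(r-1)\le(r-1)x<b_{r-1}$. By \eqref{epi}, the series respects the profile $b$.

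Cut the forest at depth $r$ and fix $\sigma$. A script picks a tree $i$ uniformly, and lists in order the $r$ points of the branch $\sigma_i$ with responses $\gamma\sigma_{i,1},\dots,\gamma\sigma_{i,r}$.

Let $\Omega$ be the event that exactly one episode covers date $n$, and that no other episode starting in $[2-r,n]$ uses the same tree. Summing over the $r$ possible starting dates,
\[
\P(\Omega)\ge rq\Big(1-qr-\frac{q(n+r)}d\Big)\ge\frac{rq}2\ge\frac{\psi_b(x)}{32}.
\]

Now draw $\sigma$ uniformly, and condition on the starting dates and trees of all episodes. If $Z_n$ is a neutral draw, the forecast cannot beat $f_\sigma$ on average. Otherwise $f_\sigma$ has zero loss at date $n$. On $\Omega$, the bit that determines $Y_n$ enters neither $Z_1,\dots,Z_{n-1}$ nor $U_n$. So $Y_n$ is uniform on $\{0,\gamma\}$ and independent of the forecast. The mean loss is then at least $\gamma/2$ for the absolute loss and $\gamma^2/4$ for the quadratic loss. The claimed bounds hold on average over $\sigma$, hence for some $\sigma$.
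\end{proof}

\begin{lemma}\label{noise}
Consider the absolute loss. Suppose that $\F$ contains a $\gamma$-forest of $d$ trees of depth $1$, and let $rd\le n$. For every estimator $\hat f$, some stationary series with $\beta^Z_r=0$ satisfies $\E R(\hat f)-\inf_\F R\ge(\gamma/50)\sqrt{rd/n}$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be the roots, $q=1/(4r)$, $\varepsilon=\frac12\sqrt{rd/n}$ and $\sigma\in\{0,1\}^d$. A script picks $i$ uniformly, draws a bit $y$ equal to $\sigma_i$ with probability $(1+\varepsilon)/2$, and repeats $(u_i,\gamma y)$ $r$ times.

A given date is covered by exactly one episode with probability at least $3/16$. We may assume $\hat f(u_i)\in[0,\gamma]$, and then
\[
R(\hat f)-R(f_\sigma)\ge\frac{3\varepsilon}{16d}\sum_{i=1}^d|\hat f(u_i)-\gamma\sigma_i| .
\]
The data depend on at most $2n$ starting dates. Changing one bit of $\sigma$ therefore gives a Kullback--Leibler divergence of at most $2n(q/d)\,3\varepsilon^2=3/8$. By Pinsker's inequality, the total variation distance is at most $1/2$. So, for uniform $\sigma$, each term of the sum has mean at least $\gamma/4$. The mean excess risk is at least $3\varepsilon\gamma/64$.
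\end{proof}

For $r=1$ this series is iid and respects every profile. A forecast is then an estimator evaluated at an independent point. Hence, under the assumption of Lemma~\ref{noise},
\begin{equation}\label{iid}
\M_n(\F,b)\ge(\gamma/50)\sqrt{d/n}.
\end{equation}

\noindent{\it Proof of Theorem~\ref{lower}.} Part (i) follows from Lemma~\ref{forest} and \eqref{iid}, and part (iii) from Lemma~\ref{noise}. For (ii) it suffices to obtain each of the two terms with some class. Lemma~\ref{forest} gives the second. The first is a known iid bound \cite{RST}, whose proof we recall.

Put $y=n/d$ and $m=\lceil16y/\log(ey)\rceil$. Then $m\ge16$ and $\log m\ge\frac12\log(ey)$. On $\{1,\dots,d\}\times\{1,\dots,m\}$, the functions $f_\theta(i,k)=\frac12+\frac14\one\{k=\theta_i\}$ have pseudo-dimension $d$. Let the data be iid, with $U_t$ uniform and $Y_t$ Bernoulli with mean $f_\theta(U_t)$, and draw $\theta$ uniformly.

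Given the other coordinates of $\theta$, the mutual information between $\theta_i$ and the data is at most $n/(4dm)\le(\log m)/32$. By Fano's inequality, a maximizer of $\hat f(i,\cdot)$ differs from $\theta_i$ with probability at least $1/2$. In that case $\sum_k(\hat f-f_\theta)^2(i,k)\ge1/32$. The mean excess risk is thus at least $1/(64m)\ge c\log(ey)/y$.\hfill$\square$

\medskip\noindent{\it Proof of Theorem~\ref{tri}.} Inequality \eqref{iid} with $d=1$ gives $\M_n\ge cn^{-1/2}$ in all cases. With $d=n$ it gives (iii).

If the Littlestone dimension $L$ is finite, \cite{Alon} provides an online strategy with predictions in $[0,1]$ whose regret in absolute loss is at most $C\sqrt{Ln}$ on every sequence of length $n$ with binary responses. Average it as in \eqref{avg}, with $\mathcal T=\{1,\dots,n\}$. Then \eqref{a4} gives (i).

In case (ii), the class contains a $1$-forest with one tree of every depth, so Lemma~\ref{forest} gives the lower bound. The upper bound is Theorem~\ref{slowVC}, together with $\psi_b(d/n)\le d\,\psi_b(1/n)$.\hfill$\square$

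\subsection{Proof of Theorem \ref{alpha}}

The series will be driven by a random walk on an expander graph without short cycles. Expansion gives strong mixing, and the absence of short cycles keeps the VC dimension bounded.

\medskip\noindent{\bf The walk.} The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. For large primes $p$, the Cayley graphs of $G=SL_2(\mathbb F_p)$ with these generators form an expander family \cite[Theorem 1]{BG}. That is, there is $\kappa>0$, independent of $p$, such that every centered function $\phi$ on $G$ satisfies
\[
\|\phi-\phi(\cdot\,A)\|_2^2+\|\phi-\phi(\cdot\,B)\|_2^2\ge\kappa\|\phi\|_2^2 .
\]
Consider the walk that multiplies on the right by a uniform element of $\{\mathrm{Id},A,B\}$. The uniform law is stationary. The identity
\[
\Big\|\frac{\phi_1+\phi_2+\phi_3}3\Big\|_2^2=\frac13\sum_i\|\phi_i\|_2^2-\frac19\sum_{i<j}\|\phi_i-\phi_j\|_2^2
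\]
shows that the transition operator has norm at most $\sqrt{1-\kappa/9}$ on centered functions. Let $(S_t)$ be the stationary walk observed every $L$ steps, where $L=L(\varrho)$ satisfies $(1-\kappa/9)^{L/2}\le\varrho$. By the Markov property, $(S_t)$ has $\alpha_r\le\varrho^r$.

\medskip\noindent{\bf The class.} For each $N\ge1$, choose $p$ so large that no nontrivial reduced word of length at most $4N$ is the identity in $G$, and that balls of radius $4N$ contain at most a third of $G$. A positive word is a word in $A,B$ without inverses, possibly empty. The \emph{cone} of $v\in G$ is
\[
\Gamma(v)=\{vw:\ w\text{ a positive word of length at most }N\}.
\]
Let $E$ be the set of unordered pairs of vertices at distance more than $4N$. Let $E(v)\subset E$ consist of the pairs that meet $\Gamma(v)$. A point of the domain is a couple $(v,\zeta)$ with $v\in G$ and $\zeta\in\{0,1\}^{E\setminus E(v)}$. For $\omega\in\{0,1\}^E$, define
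\[
f_\omega(v,\zeta)=\one\{\zeta=\omega|_{E\setminus E(v)}\}\cdot\Big(\sum_{e\in E:\,v\in e}\omega(e)\bmod2\Big).
\]
Let $\U$ be the disjoint union of these domains over $N$. Let $\F$ consist of all the $f_\omega$, each extended by zero outside its own domain. We take
\[
U_t=(S_t,\omega|_{E\setminus E(S_t)}),\qquad Y_t=f_\omega(U_t).
\]
For fixed $\omega$, $Z_t$ is an injective function of $S_t$. So $(Z_t)$ is a Markov chain with $\alpha_r\le\varrho^r$.

\medskip\noindent{\bf No method succeeds.} Take $N=nL$, draw $\omega$ uniformly, and condition on the walk. With probability at least $2/3$ we have $S_n\ne S_{n-1}$, and then $S_n$ differs from all of $S_1,\dots,S_{n-1}$. Choose a pair $e\in E$ containing $S_n$. It meets every cone $\Gamma(S_t)$, $1\le t\le n$, and contains none of $S_1,\dots,S_{n-1}$. Flipping $\omega(e)$ therefore flips $Y_n$ and changes nothing that the forecaster sees. Hence $\E|\hat Y_n-Y_n|\ge\frac23\cdot\frac12$ on average over $\omega$, and so for some $\omega$.

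For the batch criterion, let $S'$ be an independent uniform vertex, which determines the test point. With probability at least $2/3$, the pair $e=\{S_nA,S'\}$ belongs to $E$. It then meets $\Gamma(S')$ and all the cones $\Gamma(S_t)$, $1\le t\le n$, and it contains none of $S_1,\dots,S_n$. Flipping $\omega(e)$ flips the test response and changes neither the sample nor the test regressor. The same bound follows.

\medskip\noindent{\bf Intersections of cones.} We claim that if cones $\Gamma(v_i)$ have a common vertex, then their intersection is the intersection of at most three of them.

Write the common vertex as $v_iw_i$, with $w_i$ positive of length at most $N$, and delete the longest common suffix of the $w_i$. We still have $v_iw_i=z$ for a single vertex $z$. There are now indices $i_1,i_2$ such that $w_{i_1}$ and $w_{i_2}$ have no nonempty common suffix; if some $w_i$ is empty, take $i_1=i_2=i$. Let $w_{i_0}$ be a longest word.

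Suppose that $x=v_{i_1}y_1=v_{i_2}y_2$ lies in the two corresponding cones. Then $y_1y_2^{-1}=w_{i_1}w_{i_2}^{-1}$ in $G$, hence in the free group. The right side is reduced, so $y_1=w_{i_1}y$ for a positive word $y$, and $x=zy$. If also $x\in\Gamma(v_{i_0})$, uniqueness of short words gives $|w_{i_0}|+|y|\le N$. Thus $x=v_iw_iy\in\Gamma(v_i)$ for all $i$, which proves the claim.

\medskip\noindent{\bf The VC dimension.} Suppose that ten points $x_i=(v_i,\zeta_i)$ are shattered. Some $f_\omega$ equals $1$ at all of them. They therefore lie in the same domain, each $\zeta_i$ is a restriction of $\omega$, and the $v_i$ are distinct. We use two facts.
\begin{enumerate}
\item[(a)] If $f_{\omega'}(x_i)=1$, then $\omega'$ differs from $\omega$ only on pairs that meet $\Gamma(v_i)$.
\item[(b)] If two cones intersect, their union has diameter at most $4N$. So it cannot contain both ends of a pair in $E$.
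\end{enumerate}

Some member of the class equals $1$ at $x_1,\dots,x_9$ and $0$ at $x_{10}$. By (a), some pair meets all of $\Gamma(v_1),\dots,\Gamma(v_9)$. Divide these nine cones into at most two groups, according to the end of this pair that they contain. In each group, select at most three cones with the same intersection as the whole group. Call $i$ exceptional if $v_i$ belongs to all the cones of its group. A group has at most one exceptional index, since two would give a nontrivial positive relation of length at most $2N$. At most $6+2$ indices are selected or exceptional, so some $k\le9$ is neither.

Let $e\in E$ meet all the selected cones. By (b), the selected cones in the group of $k$ all contain the same end of $e$. This end lies in every cone of that group. In particular it lies in $\Gamma(v_k)$, and it differs from $v_k$ because $k$ is not exceptional. By (b) again, the other end is not in $\Gamma(v_k)$. Thus $e\in E(v_k)$ and $v_k\notin e$, so the value of $\omega(e)$ has no effect at $x_k$.

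By (a), every member of the class that equals $1$ at the selected points therefore equals $1$ at $x_k$. This contradicts shattering, and the VC dimension is at most $9$.\hfill$\square$

\end{document}
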